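\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}

\title[A direct proof of the optimal Hardy-Sobolev inequality]{A direct proof of the optimal Hardy-Sobolev inequality on compact Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a closed Riemannian manifold $(M,g)$ of dimension $n\geq 3$, with $x_0\in M$ and $0<s<2$. Using blow-up analysis, Jaber showed that the Hardy-Sobolev inequality
$$\left(\int_M \frac{|u|^{\frac{2(n-s)}{n-2}}}{d_g(x,x_0)^s}\, dv_g\right)^{\frac{n-2}{n-s}}\leq K(n,s)\int_M |\nabla u|_g^2\, dv_g+B\int_M u^2\, dv_g$$
holds on $H_1^2(M)$ for some $B>0$, where $K(n,s)$ is the sharp Euclidean constant. We give a short direct proof. It uses one cut-off function, one integration by parts, H\"older's inequality and the Sobolev inequality with a non-sharp constant.
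\end{abstract}

\maketitle

Throughout this note, $(M,g)$ is a smooth, compact, connected Riemannian manifold without boundary, of dimension $n\geq 3$. A point $x_0\in M$ and a number $s\in(0,2)$ are given, and we write
$$r:=d_g(\cdot,x_0),\qquad p:=2^\star(s)=\frac{2(n-s)}{n-2},\qquad \|u\|_{p,s}:=\left(\int_M\frac{|u|^p}{r^s}\,dv_g\right)^{\frac1p},$$
where $d_g$ is the geodesic distance. Note that $p>2$. The norm of $L^q(M,dv_g)$ is denoted by $\|\cdot\|_q$, and $H_1^2(M)$ is the usual Sobolev space, in which $C^\infty(M)$ is dense. By definition, $K(n,s)$ is the least constant in the Euclidean Hardy-Sobolev inequality
\begin{equation}\label{eq:eucl}
\left(\int_{\R^n}\frac{|w|^p}{|X|^s}\,dX\right)^{\frac2p}\leq K(n,s)\int_{\R^n}|\nabla w|_\delta^2\,dX\quad\hbox{ for all }w\in C_c^\infty(\R^n),
\end{equation}
where $\delta$ is the Euclidean metric. Lieb \cite{Lieb} found its value and the extremal functions, neither of which is needed here.

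\medskip\noindent Adapting Aubin's partition of unity argument \cite{Aubin}, Jaber \cite{Jaber1} showed that an inequality $\|u\|_{p,s}^2\leq A\|\nabla u\|_2^2+B\|u\|_2^2$ holds on $M$ for each $A>K(n,s)$, and for no $A<K(n,s)$. The constant $B$ given by that argument diverges as $A$ decreases to $K(n,s)$. The limiting case is the main theorem of \cite{Jaber2}, and our purpose is to give a simple proof of it.

\begin{theorem}[Jaber \cite{Jaber2}]\label{th:main}
For $(M,g)$, $x_0\in M$ and $s\in(0,2)$ as above, there is a constant $B_0=B_0(M,g,s,x_0)>0$ such that every $u\in H_1^2(M)$ satisfies
\begin{equation}\label{eq:main}
\left(\int_M \frac{|u|^{2^\star(s)}}{d_g(x,x_0)^s}\, dv_g\right)^{\frac{2}{2^\star(s)}}\leq K(n,s)\int_M |\nabla u|_g^2\, dv_g + B_0\int_M u^2\, dv_g.
\end{equation}
\end{theorem}

\noindent The analogue for $s=0$ is due to Hebey-Vaugon \cite{HV}; see Druet \cite{Druet} and Aubin-Li \cite{AL} for other exponents of the gradient. Like these works, \cite{Jaber2} argues by contradiction. If \eqref{eq:main} fails for every $B_0$, one obtains a family of minimizers $u_\alpha$ solving critical elliptic equations. Their blow-up profile is identified, and this leads to a uniform bound on $r^{(n-2)/2}u_\alpha$. Together with the equation, that bound controls the error $\int r^2|\nabla u_\alpha|_g^2\,dv_g$ which appears when \eqref{eq:eucl} is used in normal coordinates. Cheikh Ali \cite{CheikhAli} later refined this blow-up analysis to study the least admissible $B_0$. We know of no earlier proof of Theorem \ref{th:main} that avoids blow-up.

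\medskip\noindent Our argument is closest to the proofs of the inequality with constant $K(n,s)+\epsilon$ by Jaber \cite[Proposition 1]{Jaber1} and, with an extra remainder, by Thiam \cite[Section 4]{Thiam}. Both localize at $x_0$ and exploit that $p$ is subcritical away from $x_0$. We borrow this scheme, including Aubin's splitting of $u^2$ by the triangle inequality in $L^{p/2}$. The new point is the shape of the cut-off function $\eta$: instead of taking $\eta=1$ near $x_0$, we make $1-\eta^2$ comparable to $r^2$. If $\eta$ decreases fast enough, the piece $\eta u$ saves more gradient energy than the curvature costs, and a positive multiple of $\int r^2|\nabla u|_g^2\,dv_g$ is left over. The other piece is bounded by a multiple of $r|u|$, and since $s>0$, an arbitrarily small multiple of that same integral suffices to estimate it.

\medskip\noindent Section \ref{sec:est} contains the estimates for $\eta u$ and for $ru$. In Section \ref{sec:proof} we choose $\eta$ and add them. Besides \eqref{eq:eucl}, we rely only on two textbook facts, which are stated in the Appendix.

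\section{Two estimates around $x_0$}\label{sec:est}

We fix $\rho>0$ smaller than the injectivity radius of $(M,g)$, we denote by $\B_\rho(x_0)$ the open geodesic ball, and we set $D:=\max_M r$. The first estimate is \eqref{eq:eucl} read in normal coordinates. The computation is standard, and a version of it opens the last step of the proof in \cite{Jaber2}.

\begin{proposition}\label{prop:1}
There exists $a>0$ with the following property. For each $\eta\in C_c^\infty(\B_\rho(x_0))$, there is $C_1(\eta)\geq 0$ such that, for all $u\in C^\infty(M)$,
$$\|\eta u\|_{p,s}^2\leq K(n,s)\int_M(1+ar^2)\,\eta^2|\nabla u|_g^2\,dv_g+C_1(\eta)\|u\|_2^2.$$
\end{proposition}

\begin{proof}
We work in normal coordinates $X$ at $x_0$, so that $r=|X|$ and $dv_g=J\,dX$ with $J$ smooth and positive on $\{|X|\leq\rho\}$. There is $a>0$ such that
\begin{equation}\label{eq:metric}
J^{\frac2p}|\xi|_\delta^2\leq(1+ar^2)\,J\,|\xi|_g^2
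\end{equation}
for every covector $\xi$ at every point of this closed ball. Indeed, this follows from Lemma \ref{lem:normal} near $X=0$, and from compactness elsewhere. The constant $a$ does not depend on $\eta$.

Put $\varphi:=J^{1/p}\eta$, so that $\varphi u\in C_c^\infty(\R^n)$ and $|\eta u|^p\,dv_g=|\varphi u|^p\,dX$. We apply \eqref{eq:eucl} to $\varphi u$, use the identity $|\nabla(\varphi u)|_\delta^2=\varphi^2|\nabla u|_\delta^2+\langle\nabla\varphi,\nabla(\varphi u^2)\rangle_\delta$, and integrate by parts. With $\Delta_\delta:=-\sum_i\partial_i^2$, this gives
$$\|\eta u\|_{p,s}^2\leq K(n,s)\int_{\R^n}\eta^2J^{\frac2p}|\nabla u|_\delta^2\,dX+K(n,s)\int_{\R^n}(\varphi\Delta_\delta\varphi)\,u^2\,dX.$$
By \eqref{eq:metric}, the proposition holds with $C_1(\eta):=K(n,s)\max\left(J^{-1}|\varphi\Delta_\delta\varphi|\right)$.
\end{proof}

The second estimate is an inequality of Caffarelli-Kohn-Nirenberg type \cite{CKN}. It comes from the familiar H\"older interpolation between the Sobolev term $\int|w|^{2n/(n-2)}$ and the Hardy term $\int w^2/r^2$. For $w=ru$, the Hardy term is just $\|u\|_2^2$.

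\begin{proposition}\label{prop:2}
For each $\epsilon>0$, there is $C_2(\epsilon)>0$ such that, for all $u\in C^\infty(M)$,
$$\|ru\|_{p,s}^2\leq\epsilon\int_Mr^2|\nabla u|_g^2\,dv_g+C_2(\epsilon)\|u\|_2^2.$$
\end{proposition}

\begin{proof}
Let $2^\star:=\frac{2n}{n-2}$. Since $p-s=\frac{2-s}{2}\,2^\star$, H\"older's inequality with exponents $\frac{2}{2-s}$ and $\frac2s$ gives
$$\|ru\|_{p,s}^p=\int_M|ru|^{p-s}|u|^s\,dv_g\leq\|ru\|_{2^\star}^{p-s}\,\|u\|_2^s.$$
We raise this to the power $2/p$. As $0<s/p<1$, we get for every $t>0$
$$\|ru\|_{p,s}^2\leq\left(t\|ru\|_{2^\star}^2\right)^{1-\frac sp}\left(t^{1-\frac ps}\|u\|_2^2\right)^{\frac sp}\leq t\|ru\|_{2^\star}^2+t^{1-\frac ps}\|u\|_2^2.$$
The function $r$ is $1$-Lipschitz, so $ru$ is Lipschitz and $|\nabla(ru)|_g^2\leq 2r^2|\nabla u|_g^2+2u^2$ almost everywhere. Hence the Sobolev inequality of Lemma \ref{lem:sob} yields
$$\|ru\|_{2^\star}^2\leq 2S\int_Mr^2|\nabla u|_g^2\,dv_g+S(2+D^2)\|u\|_2^2.$$
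It remains to take $t:=\epsilon/(2S)$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Let $a$ be the constant of Proposition \ref{prop:1}. We pick $\chi\in C_c^\infty(\B_\rho(x_0))$ with $0\leq\chi\leq1$ and $\chi=1$ on $\B_{\rho/2}(x_0)$, and we define
$$\eta:=\frac{\chi}{1+ar^2}.$$
Since $r^2$ is smooth on $\B_\rho(x_0)$, we have $\eta\in C_c^\infty(\B_\rho(x_0))$.

\medskip\noindent{\bf Step 1:} We claim that there are $b,c>0$ such that, on all of $M$,
\begin{equation}\label{eq:eta}
(1+ar^2)\,\eta^2\leq1-cr^2\qquad\hbox{and}\qquad 1-\eta^2\leq br^2.
\end{equation}

\begin{proof}
We have $(1+ar^2)\eta^2\leq\frac{1}{1+ar^2}=1-\frac{ar^2}{1+ar^2}$, so the first inequality holds with $c:=a/(1+aD^2)$. On $\B_{\rho/2}(x_0)$ we have $1-\eta^2\leq2(1-\eta)\leq2ar^2$, and outside this ball we have $1-\eta^2\leq1\leq4r^2/\rho^2$. So the second holds with $b:=\max\{2a,4/\rho^2\}$.
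\end{proof}

\noindent{\bf Step 2:} We claim that \eqref{eq:main} holds with $B_0:=C_1(\eta)+b\,C_2(\epsilon)$, where $\epsilon:=cK(n,s)/b$.

\begin{proof}
Let $u\in C^\infty(M)$. The second inequality in \eqref{eq:eta} gives $u^2\leq(\eta u)^2+b(ru)^2$. We take the norm of both sides in $L^{p/2}(M,r^{-s}dv_g)$, where the triangle inequality holds because $p>2$. Using Propositions \ref{prop:1} and \ref{prop:2} and the first inequality in \eqref{eq:eta}, we obtain
\begin{align*}
\|u\|_{p,s}^2&\leq\|\eta u\|_{p,s}^2+b\,\|ru\|_{p,s}^2\\
&\leq K(n,s)\int_M(1-cr^2)|\nabla u|_g^2\,dv_g+b\epsilon\int_Mr^2|\nabla u|_g^2\,dv_g+B_0\|u\|_2^2\\
&=K(n,s)\int_M|\nabla u|_g^2\,dv_g+B_0\|u\|_2^2.
\end{align*}
A general $u\in H_1^2(M)$ is the limit, in $H_1^2(M)$ and almost everywhere, of a sequence of smooth functions, and Fatou's lemma extends the inequality to $u$. This proves Step 2, and with it Theorem \ref{th:main}.
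\end{proof}

\noindent{\bf Remark.} The assumption $s>0$ is essential in Proposition \ref{prop:2}. For $s=0$ and small $\epsilon$, that estimate fails on functions concentrating at a point other than $x_0$. The argument therefore covers the whole range $0<s<2$ of \cite{Jaber2}, but it does not reprove the theorem of Hebey-Vaugon.

\section{Appendix}

We record the two classical facts used above. The first is the basic property of normal coordinates (see for instance Lee-Parker \cite{LP}).

\begin{lemma}\label{lem:normal}
In normal coordinates $X$ centered at $x_0$, one has $d_g(\cdot,x_0)=|X|$ within the injectivity radius, and $g_{ij}(X)=\delta_{ij}+O(|X|^2)$ as $X\to0$. Consequently $g^{ij}(X)=\delta^{ij}+O(|X|^2)$ and $J(X):=\sqrt{\det(g_{ij}(X))}=1+O(|X|^2)$.
\end{lemma}

\noindent The second is the Sobolev embedding on a compact manifold, with no information on the constant (see Hebey \cite[Chapter 2]{Hebey}).

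\begin{lemma}\label{lem:sob}
There is $S=S(M,g)>0$ such that
$$\|w\|_{\frac{2n}{n-2}}^2\leq S\left(\|\nabla w\|_2^2+\|w\|_2^2\right)$$
for every $w\in H_1^2(M)$, and in particular for every Lipschitz function $w$ on $M$.
\end{lemma}

\end{document}
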